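\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Stable Determination of Bi-isotropic and Gyrotropic Media from Electromagnetic Cauchy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\bou}{\partial\Omega}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Hcurl}{H(\Omega;\mathrm{curl})}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}_\Omega}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\Box$\medskip}

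\begin{document}

\maketitle

\begin{abstract}
We consider Maxwell's equations at one frequency in smooth media whose four constitutive tensors have isotropic symmetric parts and arbitrary antisymmetric parts. We prove that the Cauchy data determine such a medium up to a gauge, with logarithmic stability. For bi-isotropic and for gyroelectric media the coefficients themselves are determined.
\end{abstract}

\section*{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $\nu$, and fix a frequency $\omega>0$. Time-harmonic electromagnetic fields in $\Omega$ satisfy
\[ \nabla\times E=i\omega\mathbf{B},\qquad \nabla\times H=-i\omega\mathbf{D}. \]
In a linear medium, $\mathbf D$ and $\mathbf B$ are obtained from $E$ and $H$ through four $3\times3$ tensors. Suppose that the symmetric part of each tensor is a multiple of the identity, so that
\begin{equation}\label{eq:constitutive}
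\left\{\begin{array}{l}
\mathbf{D}=\varepsilon E+g_\varepsilon\times E+\xi H+g_\xi\times H,\\
\mathbf{B}=\zeta E+g_\zeta\times E+\mu H+g_\mu\times H.
\end{array}\right.
\end{equation}
The four functions and the four vector fields are complex valued, so conductivities are included. When the vector fields vanish the medium is called \emph{bi-isotropic}. This is the most general isotropic linear medium, and $\xi-\zeta$ and $\xi+\zeta$ measure its chirality and its Tellegen coupling (see \cite{LSTV}). The fields $g_\varepsilon$ and $g_\mu$ model the Hall and Faraday effects of \emph{gyrotropic} media. The choice $g_\xi=-g_\zeta$ models a slowly moving medium. We ask which of these sixteen scalar coefficients can be found from measurements on $\bou$.

For $U=(E,H)$ the equations take the form
\begin{equation}\label{eq:L}
LU:=\nabla\times U+A\times U-MU=0,
\end{equation}
with
\[ A=-i\omega\begin{pmatrix} g_\zeta&g_\mu\\-g_\varepsilon&-g_\xi\end{pmatrix},\qquad
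M=i\omega\begin{pmatrix}\zeta&\mu\\-\varepsilon&-\xi\end{pmatrix}. \]
The size of the matrices plays no role below, so we let $U$ take values in $\C^3\otimes\C^N$ for any $N\geq1$.

\begin{definition}\rm
A \emph{medium} is a pair $(A,M)$, where $A=(A^1,A^2,A^3)$ and $M$ are smooth $N\times N$ matrix functions on $\clo$ and $M$ is invertible at every point. Its \emph{Cauchy data set} is
\[ \Cau(A,M)=\{\nu\times U: U\in\Hcurl,\ LU=0\}. \]
Given two media with Cauchy data sets $\Cau_1,\Cau_2$, we write
\[ \delta_C(\Cau_1,\Cau_2)=\max_{j\neq k}\ \sup_{\substack{f\in\Cau_k\\ \norm{f}{TH}=1}}\ \inf_{g\in\Cau_j}\norm{f-g}{TH}. \]
\end{definition}
The trace norm $\norm{\cdot}{TH}$ is recalled in Subsection \ref{sec:spaces}. The quantity $\delta_C$ is a variant of the distance used by Caro \cite{C}. It makes sense at resonant frequencies, and it is bounded by a multiple of the norm of the difference of the admittance maps when these exist. For (\ref{eq:constitutive}), invertibility of $M$ means $\varepsilon\mu-\xi\zeta\neq0$.

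There is an obstruction to uniqueness, because $E$ and $H$ can be recombined in a way that depends on the point.

\begin{definition}\rm
A \emph{gauge} is a smooth map $G:\clo\to GL_N(\C)$ with $G=I$ on $\bou$. It acts on media by
\[ A^G=G^{-1}AG+G^{-1}\nabla G,\qquad M^G=G^{-1}MG. \]
\end{definition}
A field $U$ solves (\ref{eq:L}) for $(A,M)$ exactly when $G^{-1}U$ solves it for $(A^G,M^G)$. Hence the two media have the same Cauchy data. Our first result says that there is no other obstruction.

\begin{theorem}\label{th:uniqueness}\rm
Two media $(A_1,M_1)$ and $(A_2,M_2)$ have the same Cauchy data set if and only if $(A_1,M_1)=(A_2^G,M_2^G)$ for some gauge $G$.
\end{theorem}

The determination is stable.

\begin{theorem}\label{th:stability}\rm
For every integer $m\geq0$ and every $\lambda>0$ there is an integer $k$ with the following property. Let two media satisfy
\begin{equation}\label{eq:apriori}
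\norm{A_j}{C^k(\clo)}+\norm{M_j}{C^k(\clo)}+\norm{M_j^{-1}}{L^\infty(\Omega)}\leq K,\qquad j=1,2,
\end{equation}
and let $0<\delta<1/2$ be such that $\delta_C(\Cau_1,\Cau_2)\leq\delta$. Then there is a gauge $G$, with $G$ and $G^{-1}$ bounded by $C$ in $C^{m+1}(\clo)$, such that
\[ \norm{A_1-A_2^G}{C^m(\clo)}+\norm{M_1-M_2^G}{C^m(\clo)}\leq C|\log\delta|^{-\lambda}. \]
The constant $C$ depends only on $\Omega,N,K,m$ and $\lambda$.
\end{theorem}
No smallness, positivity or symmetry is required of the coefficients, and nothing is assumed about their boundary values. In the main physical classes the gauge can be removed.

\begin{corollary}\label{co:physical}\rm
Let $\lambda>0$. Consider two media of the form (\ref{eq:constitutive}) which satisfy the hypotheses of Theorem \ref{th:stability} with $k=k(\lambda)$ large enough. Assume that both lie in the same one of the following classes.
\begin{itemize}
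\item[(i)] \emph{Bi-isotropic media:} $g_\varepsilon=g_\mu=g_\xi=g_\zeta=0$.
\item[(ii)] \emph{Gyroelectric media, possibly chiral:} $g_\mu=g_\xi=g_\zeta=0$, $\xi=-\zeta$ and $|\mu|\geq1/K$.
\item[(iii)] \emph{Moving media:} $g_\varepsilon=g_\mu=0$ and $g_\xi=-g_\zeta=:v$.
\end{itemize}
Then the functions $\varepsilon,\mu,\xi,\zeta$ of the two media differ by at most $C|\log\delta|^{-\lambda}$ in $L^\infty(\Omega)$, where $C$ may also depend on $\omega$. The same holds for $g_\varepsilon$ in case (ii) and for $\nabla\times v$ in case (iii). In particular, these quantities are determined by the Cauchy data set.
\end{corollary}

The substitution $(E,H)\mapsto(H,-E)$ turns (ii) into the corresponding statement for gyromagnetic media. The condition $\xi=-\zeta$ in (ii) cannot be dropped. Indeed, let $r$ be smooth and vanish on $\bou$. The gauge $H\mapsto H-rE$ takes the gyroelectric medium with parameters $\varepsilon$, $\mu$, $g_\varepsilon=i\nabla r/\omega$ to the Tellegen medium with parameters $\varepsilon+\mu r^2$, $\mu$, $\xi=\zeta=\mu r$. This identity is familiar from axion electrodynamics.

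The inverse boundary value problem for Maxwell's equations was posed in \cite{SIC}. For scalar $\varepsilon,\mu$ and no further coefficients, uniqueness is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS} (see also \cite{OS}), and logarithmic stability to Caro \cite{C}. The regularity needed for uniqueness was lowered in \cite{CZ} and \cite{Pi}. Certain symmetric anisotropic tensors with $\varepsilon$ proportional to $\mu$ were treated in \cite{KSU}. The closest result to ours is that of McDowall \cite{McD}, completed by Joshi and McDowall \cite{JM}. It gives uniqueness for smooth chiral media, which form the subclass $\xi=-\zeta$ of (i). We know of no earlier interior uniqueness theorem for Tellegen, gyrotropic or moving media, and of no stability estimate for chiral ones. We do not treat partial data, rough coefficients or anisotropic symmetric parts.

Our starting point is the method of \cite{C}, which builds on \cite{OS}. One embeds Maxwell's equations in a first order elliptic system that is a factor of a Schr\"odinger operator, and inserts exponentially growing solutions in an estimate involving $\delta_C$. This gives a coupled elliptic system for the differences of the coefficients, which is then handled with a Carleman estimate. In \cite{C} a rescaling removes all first order terms from the Schr\"odinger operator. For (\ref{eq:L}) a non-abelian connection remains, and it has to be recovered first. Eskin \cite{E} recovered such connections from the full Cauchy data of a Schr\"odinger system by exploiting holomorphic dependence on the complex direction; see also \cite{ER} and \cite{Ce}. Those theorems do not apply here, since electromagnetic fields give only a part of the solutions of the Schr\"odinger system. The same difficulty was recently overcome for isotropic elasticity in \cite{O} and \cite{DD1}, and quantitatively in \cite{DD2}. From \cite{O} we take the device of comparing two physical solutions with the same Cauchy data by means of a Carleman estimate for their difference. What is specific to the present problem is the factorization of Lemma \ref{le:factor}, which reveals the connection $A+b$ seen by the data, and the elliptic system (\ref{eq:final}), which separates $A$ from $M$.

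The paper has two sections and an appendix. Section \ref{sec:prelim} fixes the notation, reduces (\ref{eq:L}) to a Schr\"odinger system and states the estimates we need. In Section \ref{sec:log} we relate the Cauchy data to the coefficients, construct special solutions and prove the results above. The appendix contains the proofs of two lemmas that are essentially known.

\section{Preliminaries}\label{sec:prelim}
Dot and cross products are complex bilinear, and matrices act from the left on the factor $\C^N$. Thus $A\cdot U=\sum_jA^jU^j$ and $(A\times U)^1=A^2U^3-A^3U^2$. We write $\nabla_A=\nabla+A$ and
\[ \Theta=\{\theta\in\C^3:\theta\cdot\theta=0,\ |\theta|^2=2\}. \]
For $\theta\in\Theta$ the vectors $\mathrm{Re}\,\theta$ and $\mathrm{Im}\,\theta$ are orthonormal.

\subsection{Function spaces and constants}\label{sec:spaces}
The space $\Hcurl$ consists of the $L^2$ fields with curl in $L^2$, and carries the graph norm. Tangential traces are normed by
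\[ \norm{f}{TH}=\inf\{\norm{U}{\Hcurl}:\nu\times U=f\}. \]
If $\nu\times U=0$, extension by zero commutes with the curl. On solutions of (\ref{eq:L}) the norms of $L^2$ and $\Hcurl$ are equivalent.

For an integer $m\geq0$, let $\dot H^{-m}$ be the space of distributions in $H^{-m}(\R^3)$ supported in $\clo$, with norm $\norm{\cdot}{-m}$. We identify $\dot H^0$ with $L^2(\Omega)$. The space $C_c^\infty(\Omega)$ is dense in $\dot H^{-m}$, whose dual is $H^m(\Omega)$ (see \cite[Chapter 3]{McL}). A differential operator with coefficients in $C^\infty(\clo)$ therefore acts on these spaces by continuity, as any smooth extension of it acts in $\R^3$. Integration by parts against a function in $C^\infty(\clo)$ produces no boundary terms. When a function on $\Omega$ is to be differentiated in this sense, we indicate it with the factor $\one$.

A constant is \emph{a priori} if it depends only on $\Omega$, $N$, the indices in the statement at hand and a bound (\ref{eq:apriori}), with $k$ depending only on those indices. All constants $C$, $\tau_0$ and all symbols $O(\cdot)$ are of this kind. In particular they are independent of $\theta$, $\tau$ and $\delta$. A smooth function is \emph{controlled} if each of its $C^m(\clo)$ norms is bounded by an a priori constant.

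\subsection{Reduction to a Schr\"odinger system with a connection}
Let $\Hq$ be the algebra of quaternions with complex coefficients, with basis $e_0=1,e_1,e_2,e_3$. We identify $\C^3$ with the span of $e_1,e_2,e_3$, so that $uv=-u\cdot v+u\times v$ for vectors. A quaternion $q=\sum_\alpha e_\alpha q^\alpha$ with matrix coefficients acts on $Y\in\Hq\otimes\C^N$ in two ways:
\[ qY=\sum_\alpha e_\alpha\, q^\alpha Y,\qquad R_qY=\sum_\alpha q^\alpha Y\,e_\alpha. \]
The operator $R_q$ commutes with left multiplication by $e_j$. Put $D=\sum_je_j\partial_j$ and $D_\Gamma=D+\Gamma$, where $\Gamma$ is a vector of matrices. Then $D^2=-\Delta$, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
D_{\Gamma_2}R_q-R_qD_{\Gamma_1}=\sum_je_jR_{\tn_jq},\qquad \tn q:=\nabla q+\Gamma_2q-q\Gamma_1,
\end{equation}
where $\Gamma_1^j,\Gamma_2^j$ multiply each matrix coefficient of $q$.

Given a medium, let $B=\nabla\times A+A\times A$ be the curvature of $A$, and define
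\begin{equation}\label{eq:b}
b=\tfrac12M^{-1}(\nabla M+[A,M]-B),\qquad \Gamma=A+b,\qquad p=b-M.
\end{equation}
The quaternion $p$ has scalar part $-M$ and vector part $b$, so $(\Gamma,p)$ determines $(A,M)$. Under a gauge, $b$ and $p$ are conjugated and $\Gamma$ becomes $\Gamma^G$. Finally, set
\[ P=D_\Gamma+R_p,\qquad P'=D_\Gamma-R_p,\qquad S=P'P. \]

\begin{lemma}\label{le:factor}\rm
For every vector field $U$,
\begin{gather}
\nabla_A\cdot LU=-M(\nabla_A+2b)\cdot U,\label{eq:div}\\
PU=LU+M^{-1}\nabla_A\cdot LU.\label{eq:PL}
\end{gather}
Moreover $S=-\Delta-2\Gamma\cdot\nabla+Q$, with $Q$ a controlled term of order zero. Consequently, for $\theta\in\Theta$,
\begin{equation}\label{eq:Stau}
S_\tau:=e^{-\tau\theta\cdot x}Se^{\tau\theta\cdot x}=S-2\tau\,\theta\cdot\nabla_\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_A\cdot(\nabla_A\times U)=B\cdot U$ and
\[ \nabla_A\cdot(MU)=(\nabla M+[A,M])\cdot U+M\nabla_A\cdot U, \]
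which give (\ref{eq:div}). Since $D_\Gamma U=-\nabla_\Gamma\cdot U+\nabla_\Gamma\times U$ and $R_bU=-b\cdot U-b\times U$, we get $PU=LU-(\nabla_A+2b)\cdot U$. This is (\ref{eq:PL}). Finally,
\[ S=D_\Gamma^2+(D_\Gamma R_p-R_pD_\Gamma)-R_p^2. \]
The middle term has order zero by (\ref{eq:leibniz}), and $D_\Gamma^2+\nabla_\Gamma\cdot\nabla_\Gamma$ is multiplication by the curvature of $\Gamma$.
\end{proof}

\subsection{Carleman and transport estimates}
The next two lemmas are proved in the appendix. They hold for systems of any fixed size.

\begin{lemma}\label{le:carleman}\rm
Let $\mathcal S$ be the sum of $-\Delta$ and a first order system with controlled coefficients, and let $m\geq0$. There is $\tau_0\geq1$ such that
\[ \norm{w}{-m}\leq C\tau^{m+1}\norm{e^{-\tau\theta\cdot x}\mathcal Se^{\tau\theta\cdot x}w}{-m-2} \]
for all $\tau\geq\tau_0$, $\theta\in\Theta$ and $w\in\dot H^{-m}$.
\end{lemma}

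\begin{lemma}\label{le:transport}\rm
Let $\Gamma$ be a controlled vector of matrices and let $\theta\in\Theta$.
\begin{itemize}
\item[(a)] There is an invertible matrix function $\Phi$ on $\clo$, with $\Phi$ and $\Phi^{-1}$ controlled, such that $\theta\cdot\nabla_\Gamma\Phi=0$.
\item[(b)] For controlled $f$, the equation $\theta\cdot\nabla_\Gamma a=f$ has a controlled solution on $\clo$.
\item[(c)] If $X\in\dot H^{-m}$, then $\norm{X}{-m}\leq C\norm{\theta\cdot\nabla_\Gamma X}{-m}$ whenever the right-hand side is finite.
\end{itemize}
\end{lemma}

The transpose of $L$ for the bilinear pairing is the operator $L^t$ of the medium $(-A^t,M^t)$. This yields solvability without boundary conditions.

\begin{lemma}\label{le:solve}\rm
Let $m\in\{0,1\}$, $\tau\geq\tau_0$ and $\theta\in\Theta$, and put $L_\tau=e^{-\tau\theta\cdot x}Le^{\tau\theta\cdot x}$. For $f\in H^m(\Omega)$ there is $r$ with $L_\tau r=f$ in $\Omega$ and
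\[ \norm{r}{H^m(\Omega)}\leq C\tau^{m+3}\norm{f}{H^m(\Omega)}. \]
In particular, $L$ has a right inverse on $L^2(\Omega)$ with an a priori bound.
\end{lemma}

\begin{proof}
By (\ref{eq:PL}), the Schr\"odinger operator of $(-A^t,M^t)$ acts on vector fields as $L^t$ followed by a second order operator. Lemma \ref{le:carleman}, with $-\theta$ in place of $\theta$, gives
\[ \norm{V}{-m}\leq C\tau^{m+3}\norm{(L_\tau)^tV}{-m},\qquad V\in C_c^\infty(\Omega). \]
The functional $(L_\tau)^tV\mapsto\int_\Omega f\cdot V$ extends to $\dot H^{-m}$ by the Hahn--Banach theorem, and the element of $H^m(\Omega)$ representing it is $r$. For the last claim take $m=0$ and $\tau=\tau_0$.
\end{proof}

\section{The logarithmic estimate}\label{sec:log}
Throughout this section $\delta>0$ and $\delta_C(\Cau_1,\Cau_2)\leq\delta$. The subscripts $1$ and $2$ on operators and coefficients refer to the two media. We begin by expressing the closeness of the Cauchy data as an equation in the interior.

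\begin{lemma}\label{le:transfer}\rm
Let $U\in L^2(\Omega)$ solve $L_1U=0$. There is $W\in\Hcurl$ with $\nu\times W=0$ such that
\begin{equation}\label{eq:transfer}
L_2W=(L_1-L_2)U+r,\qquad \norm{r}{L^2}\leq C\delta\norm{U}{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By the definitions of $\delta_C$ and of the trace norm, there are a solution of $L_2U'=0$ and a field $U''$ such that $\nu\times U''=\nu\times(U'-U)$ and $\norm{U''}{\Hcurl}\leq C\delta\norm{U}{L^2}$. Take $W=U'-U-U''$ and $r=-L_2U''$.
\end{proof}

Next we determine the gauge invariant boundary values. We use singular solutions, as Alessandrini \cite{A} did for conductivities.

\begin{lemma}\label{le:boundary}\rm
On $\bou$ one has $|M_1-M_2|+|\nu\times(A_1-A_2)|\leq C\delta$.
\end{lemma}

\begin{proof}
If $V\in L^2(\Omega)$ and $L_2^tV=0$, then $\int_\Omega L_2W\cdot V=0$ in Lemma \ref{le:transfer}. Hence
\begin{equation}\label{eq:integral}
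\left|\int_\Omega\big((A_1-A_2)\times U-(M_1-M_2)U\big)\cdot V\right|\leq C\delta\norm{U}{L^2}\norm{V}{L^2}.
\end{equation}
Let $w$ be harmonic near $\clo$, let $t\in\R^3$ and $a\in\C^N$ be unit vectors, and put $u=\partial_tw=t\cdot\nabla w$. Since $\nabla\times(\nabla w\times t)=\nabla u$, for any medium we have pointwise
\[ L\big(\nabla u\,a+(\nabla w\times t)Ma+u\,Aa\big)=O(|\nabla w|). \]
By Lemma \ref{le:solve}, there is an exact solution that differs from $\nabla u\,a$ by $O(\norm{\nabla w}{L^2})$ in $L^2(\Omega)$. The same is true for $L^t$.

Place the origin at a boundary point, write $\nu$ for the normal there and take $t$ tangent. Let $w^0(x)=|x-\nu|^{-1}$, $w^1=\partial_tw^0$ and $u^i=\partial_tw^i$. We apply the construction to $w(x)=h^{1/2}w^i(x/h)$. For small $h>0$ we have $|x/h-\nu|\geq c(1+|x|/h)$ on $\Omega$, so $\norm{\nabla u}{L^2}\leq C$ and $\norm{\nabla w}{L^2}\leq Ch$. Insert in (\ref{eq:integral}) the solution $U$ built from $w^0$ and the solution $V$ built from $w^i$, with arbitrary unit vectors in $\C^N$. Rescale and let $h\to0$. Dominated convergence gives, for $i=0,1$,
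\[ \left|(A_1-A_2)(0)\cdot\int_{x\cdot\nu<0}\nabla u^0\times\nabla u^i-(M_1-M_2)(0)\int_{x\cdot\nu<0}\nabla u^0\cdot\nabla u^i\right|\leq C\delta. \]
The case $i=0$ bounds $(M_1-M_2)(0)$. For $i=1$ note that $u^1=\partial_tu^0$ and that $u^0$ is even in the direction $\nu\times t$. Therefore
\[ \int_{x\cdot\nu<0}\nabla u^0\times\nabla u^1=\int_{x\cdot\nu=0}u^0\,\nu\times\nabla u^1=-\Big(\int_{x\cdot\nu=0}|\partial_tu^0|^2\Big)\,\nu\times t. \]
This bounds $(A_1-A_2)(0)\cdot(\nu\times t)$ for every unit tangent vector $t$.
\end{proof}

\begin{proposition}\label{pr:basic}\rm
Let $U\in H^1(\Omega)$ solve $L_1U=0$. There is $W\in L^2(\Omega)$ such that
\[ \norm{S_2(\one W)-P_2'\big[\one(P_1-P_2)U\big]}{-2}\leq C\delta\norm{U}{H^1}. \]
\end{proposition}

\begin{proof}
Let $W$ be as in Lemma \ref{le:transfer} and put $f=(L_1-L_2)U\in H^1(\Omega)$. Then $L_2(\one W)=\one(f+r)$. Inside $\Omega$ we have $f=-L_2U$ and $P_1U=0$, so (\ref{eq:PL}) gives $f+M_2^{-1}\nabla_{A_2}\cdot f=(P_1-P_2)U$. Applying (\ref{eq:PL}) to $\one W$, we obtain
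\[ P_2(\one W)=\one(P_1-P_2)U-M_2^{-1}(\nu\cdot f)\,d\sigma+\one r+M_2^{-1}\nabla_{A_2}\cdot(\one r), \]
where $d\sigma$ is the surface measure of $\bou$. On the boundary,
\[ \nu\cdot f=\big(\nu\times(A_1-A_2)\big)\cdot U-(M_1-M_2)\,\nu\cdot U. \]
By Lemma \ref{le:boundary}, the trace theorem and (\ref{eq:transfer}), the last three terms in the formula for $P_2(\one W)$ are $O(\delta\norm{U}{H^1})$ in $\dot H^{-1}$. Now apply $P_2'$.
\end{proof}

\subsection{Exponentially growing solutions}
We shall use matrices whose $N$ columns are solutions. All the preceding results apply to them column by column.

\begin{proposition}\label{pr:cgo}\rm
Consider a medium with the connection $\Gamma$ of (\ref{eq:b}). Let $\theta\in\Theta$ and let $\Phi$ be as in Lemma \ref{le:transport}. There are controlled vector fields $u_0=\theta\Phi,u_1,u_2,\dots$ such that, for every $J\geq1$ and $\tau\geq\tau_0$, there is $u\in H^1(\Omega)$ with
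\[ L(e^{\tau\theta\cdot x}u)=0,\qquad \Big\|u-\sum_{n<J}\tau^{-n}u_n\Big\|_{H^1}\leq C\tau^{-J}. \]
\end{proposition}

\begin{proof}
Since $L_\tau=L+\tau\theta\times$, we look for solutions of $\theta\times u_n=-Lu_{n-1}$, with $u_{-1}=0$. We use three identities.

First, if $\theta\cdot g=0$, then $\theta\times(\overline\theta\times g)=-2g$. Second, for a function $a$,
\[ L(\theta a)=-\theta\times\nabla_Aa-\theta Ma,\qquad\text{so}\qquad\theta\cdot L(\theta a)=0. \]
Third, $\theta\cdot Lv=-\nabla_A\cdot(\theta\times v)-M\theta\cdot v$ for any field $v$. Together with (\ref{eq:div}), this shows that
\begin{equation}\label{eq:compat}
\theta\times v=-Lv'\quad\Longrightarrow\quad\theta\cdot Lv=-M\big[(\nabla_A+2b)\cdot v'+\theta\cdot v\big].
\end{equation}
We also fix the constant vector $\kappa=-i\,\mathrm{Re}\,\theta\times\mathrm{Im}\,\theta$, for which $\theta\times\kappa=\theta$ and $\theta\cdot\kappa=0$.

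Suppose that $v_n$ satisfies $\theta\times v_n=-Lu_{n-1}$ and $\theta\cdot Lv_n=0$. For $n=0$ we take $v_0=0$. With $a_n$ still to be chosen, set
\[ u_n=v_n+\theta a_n,\qquad v_{n+1}=\tfrac12\overline\theta\times Lv_n+\nabla_Aa_n+\kappa Ma_n. \]
Then $\theta\times u_n=-Lu_{n-1}$, and the first two identities give $\theta\times v_{n+1}=-Lu_n$. By (\ref{eq:compat}), the remaining condition $\theta\cdot Lv_{n+1}=0$ is
\[ 2\theta\cdot\nabla_\Gamma a_n=-(\nabla_A+2b)\cdot v_n-\tfrac12\theta\cdot(\overline\theta\times Lv_n). \]
For $n=0$ this is solved by $a_0=\Phi$, and for $n\geq1$ by Lemma \ref{le:transport}(b).

We now have $L_\tau\sum_{n\leq J+4}\tau^{-n}u_n=\tau^{-J-4}Lu_{J+4}$. Lemma \ref{le:solve} with $m=1$ removes this error by a correction of size $O(\tau^{-J})$ in $H^1(\Omega)$.
\end{proof}

\subsection{Eliminating the parameters}
The special solutions lead to equations that depend on $\tau$ and $\theta$. The first lemma removes $\tau$ by Richardson extrapolation. It is the reason why every exponent $\lambda$ can be reached.

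\begin{lemma}\label{le:extrapolation}\rm
Let $S$ and $\Gamma$ belong to a medium, and let $\theta\in\Theta$, $J\geq1$ and $T\geq\tau_0$. Let $f_0,\dots,f_{J-1}$ be $O(1)$ in $\dot H^{-2}$. Suppose that for $\tau=T,2T,\dots,JT$ there is $w_\tau\in\dot H^0$ with
\[ \tau^{-1}S_\tau w_\tau=\sum_{n<J}\tau^{-n}f_n+O(T^{-J})\quad\text{in }\dot H^{-2}. \]
Then there is $w\in\dot H^0$ such that $\norm{\theta\cdot\nabla_\Gamma w-f_0}{-2J-4}\leq CT^{-J}$.
\end{lemma}

\begin{proof}
Lemma \ref{le:carleman} gives $\norm{w_\tau}{0}\leq CT^2$. By Vandermonde's determinant there are $c_1,\dots,c_J$ with $\sum_jc_j=1$ and $\sum_jc_jj^{-n}=0$ for $1\leq n<J$. Put $y_l=\sum_jc_j(jT)^{-l}w_{jT}$. By (\ref{eq:Stau}), in $\dot H^{-2}$,
\[ Sy_{l+1}-2\theta\cdot\nabla_\Gamma y_l=\begin{cases}f_0+O(T^{-J}),&l=0,\\ O(T^{-J}),&1\leq l\leq J+1.\end{cases} \]
We have $\norm{y_{J+2}}{0}\leq CT^{-J}$. Lemma \ref{le:transport}(c) and descending induction give $\norm{y_l}{-2(J+2-l)}\leq CT^{-J}$ for $1\leq l\leq J+2$. The equation for $l=0$ shows that $w=-2y_0$ has the required property.
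\end{proof}

The second lemma removes $\theta$. It is a quantitative form of Eskin's argument \cite{E}: the solution is almost holomorphic on the conic $\theta\cdot\theta=0$, which is a Riemann sphere, and hence almost constant.

\begin{lemma}\label{le:liouville}\rm
Let $\Gamma$ be a controlled vector of matrices, $m\geq1$ and $0<\eta\leq1$. Let $F=(F^1,F^2,F^3)$ be $O(1)$ in $\dot H^{-m}$. Suppose that for each $\theta\in\Theta$ there is $X_\theta\in\dot H^0$ with $\norm{\theta\cdot(\nabla_\Gamma X_\theta-F)}{-m}\leq C\eta$. Then there is $X\in\dot H^0$ with
\[ \norm{\nabla_\Gamma X-F}{-m-3}\leq C\eta^{1/2}. \]
\end{lemma}

\begin{proof}
We may choose $X_\theta$ to depend only on the line $\C\theta$. By Lemma \ref{le:transport}(c), $\norm{X_\theta}{-m}\leq C$. Parametrize the conic by
\[ \theta(z)=(1-z^2,\ i(1+z^2),\ 2z),\qquad |\theta(z)|^2=2(1+|z|^2)^2. \]
Let $X(z)$ be the element attached to the line $\C\theta(z)$, and put $\mathcal E(z)=\nabla_\Gamma X(z)-F$. For $|z|,|z'|\leq3$,
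\[ \theta(z)\cdot\nabla_\Gamma(X(z)-X(z'))=\theta(z)\cdot\mathcal E(z)-\theta(z')\cdot\mathcal E(z')+(\theta(z')-\theta(z))\cdot\mathcal E(z'). \]
Lemma \ref{le:transport}(c) gives
\begin{equation}\label{eq:lip}
\norm{X(z)-X(z')}{-m-1}\leq C(\eta+|z-z'|).
\end{equation}
To have a measurable function, let $X^\flat(z')$ be the value of $X$ at a nearest point of the lattice $\eta\mathbb Z^2$, and define $\mathcal E^\flat$ accordingly. For $|z'|\leq2$, estimate (\ref{eq:lip}) still holds with $X^\flat(z')$, and $\norm{\theta(z')\cdot\mathcal E^\flat(z')}{-m-1}\leq C\eta$.

Let $\rho=\eta^{1/2}$, let $\psi_\rho$ be a standard mollifier on $\C$ supported in $|z|\leq\rho$, and put $Y=X^\flat*\psi_\rho$. For $|z|\leq1$ we have $\norm{Y(z)-X(z)}{-m-1}\leq C\rho$. The kernel $(\dbar\psi_\rho)(z-z')$ annihilates holomorphic functions of $z'$, in particular constants and $\theta(z)-\theta(z')$. Therefore
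\begin{align*}
\theta(z)\cdot\nabla_\Gamma\dbar Y(z)={}&\int\theta(z')\cdot\mathcal E^\flat(z')\,(\dbar\psi_\rho)(z-z')\,dA(z')\\
&+\int(\theta(z)-\theta(z'))\cdot(\mathcal E^\flat(z')-\mathcal E(z))\,(\dbar\psi_\rho)(z-z')\,dA(z').
\end{align*}
In $\dot H^{-m-2}$ the first integral is $O(\eta/\rho)$, and the second is $O(\rho)$ by (\ref{eq:lip}). So $\norm{\dbar Y(z)}{-m-2}\leq C\rho$ for $|z|\leq1$, again by Lemma \ref{le:transport}(c).

Repeat the construction with the polynomial parametrization $v^2\theta(1/v)$. This gives $\widetilde Y(v)$, for $|v|\leq1$, with $\dbar\widetilde Y=O(\rho)$ and with $\widetilde Y(1/z)=Y(z)+O(\rho)$ on $|z|=1$. For $|z|\leq1/2$, the Cauchy--Pompeiu formula and the substitution $v=1/z'$ give, in $\dot H^{-m-2}$,
\begin{align*}
Y(z)-Y(0)&=\frac1{2\pi i}\oint_{|z'|=1}\frac{z\,Y(z')}{z'(z'-z)}\,dz'+O(\rho)\\
&=\frac1{2\pi i}\oint_{|v|=1}\frac{z\,\widetilde Y(v)}{1-zv}\,dv+O(\rho).
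\end{align*}
The last integral is $O(\rho)$ by Stokes' theorem. Thus $X(z)-X(0)=O(\rho)$ in $\dot H^{-m-2}$, and so $\theta(z)\cdot\mathcal E(0)=O(\rho)$ in $\dot H^{-m-3}$, for $|z|\leq1/2$. The vectors $\theta(0)$, $\theta(1/2)$, $\theta(-1/2)$ form a basis of $\C^3$, so we can take $X=X(0)$.
\end{proof}

\subsection{Proof of the logarithmic estimate}
Put $T=|\log\delta|^{1/2}$. In Theorem \ref{th:stability} we may assume that $\delta$ is below any given a priori constant, since otherwise $G=I$ will do. Call a quantity \emph{negligible} if it is $O(T^{-J})$ for every $J$, for $\delta$ below an a priori constant that may depend on $J$. Since $\delta=e^{-T^2}$, the quantity $\delta e^{CT}$ is negligible. By interpolation, a controlled function that is negligible in $L^2(\Omega)$ is negligible in every $C^m(\clo)$. Write
\[ \gamma=\one(\Gamma_1-\Gamma_2),\qquad \phi=\one(p_1-p_2), \]
so that $\one(P_1-P_2)=\gamma+R_\phi$.

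Fix $J$ and $\theta\in\Theta$, and let $T\leq\tau\leq JT$. Let $\Phi$ and $u$ be given by Proposition \ref{pr:cgo} for the first medium. Apply Proposition \ref{pr:basic} to $U=e^{\tau\theta\cdot x}u$ and set $w_\tau=e^{-\tau\theta\cdot x}\one W$. We obtain
\begin{equation}\label{eq:main}
S_{2,\tau}w_\tau=(\tau\theta+P_2')\big[(\gamma+R_\phi)u\big]+O(T^{-J})\quad\text{in }\dot H^{-2}.
\end{equation}
The operator $\tn$ of (\ref{eq:leibniz}) has the form $\nabla_\Gamma$ on a space of matrices, so Lemmas \ref{le:transport} and \ref{le:liouville} apply to it. Since $\theta\cdot\nabla_{\Gamma_1}\Phi=0$, it satisfies
\begin{equation}\label{eq:frame}
\theta\cdot\nabla_{\Gamma_2}(X\Phi)=(\theta\cdot\tn X)\Phi.
\end{equation}
We use (\ref{eq:main}) twice.

\paragraph{The connection.}
Divide (\ref{eq:main}) by $\tau$ and insert the expansion of $u$. The hypothesis of Lemma \ref{le:extrapolation} holds with
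\[ f_0=\theta(\gamma+R_\phi)(\theta\Phi)=-2\theta\,(\theta\cdot\gamma)\Phi. \]
Here we used that $\theta^2=0$, that $\theta\gamma+\gamma\theta=-2\theta\cdot\gamma$ and that $\theta$ commutes with $R_\phi$. Let $w$ be given by that lemma, let $\vec w$ be its vector part, and put $X_\theta=-\frac14(\overline\theta\cdot\vec w)\Phi^{-1}$. By (\ref{eq:frame}),
\[ \norm{\theta\cdot(\tn X_\theta-\gamma)}{-2J-4}\leq CT^{-J}. \]
Lemma \ref{le:liouville} then gives a matrix function $X\in\dot H^0$ with
\begin{equation}\label{eq:weakgauge}
\norm{\tn X-\gamma}{-2J-7}\leq CT^{-J/2}.
\end{equation}

We turn this into a smooth gauge by least squares. Lemma \ref{le:transport}(c) with $m=0$ shows that $\norm{Y}{H^1}\leq C\|\tn Y\|_{L^2}$ on $H_0^1(\Omega)$. So there is a unique $Y\in H^1_0(\Omega)$ that minimizes $\|\tn Y-\gamma\|_{L^2}$. It solves $\tn^*(\tn Y-\gamma)=0$ in $\Omega$, where $\tn^*$ is the formal adjoint. This is a Dirichlet problem with principal part $-\Delta$, so $Y$ is controlled. Put
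\[ G=I+Y,\qquad Z=\tn Y-\gamma=\nabla G+\Gamma_2G-G\Gamma_1\quad\text{in }\Omega. \]
Note that $G$ depends only on the two media, and not on $\delta$ or $J$. Since $Z$ is smooth on $\clo$ and $\tn^*Z=0$, both $\tn Y$ and the distribution $\tn X$ pair to zero with $\overline Z$. Hence (\ref{eq:weakgauge}) gives
\[ \norm{Z}{L^2}^2=\langle\tn X-\gamma,\overline Z\rangle\leq CT^{-J/2}\norm{Z}{H^{2J+7}(\Omega)}\leq CT^{-J/2}. \]
As $J$ is arbitrary, $Z$ is negligible in every $C^m(\clo)$.

Each point of $\Omega$ is joined to a nearest boundary point by a segment in $\clo$. Along this segment $G$ solves the linear differential equation obtained from $\nabla G=G\Gamma_1-\Gamma_2G+Z$, with initial value $I$. The solution for $Z=0$ is invertible, with an a priori bound for its inverse, and $G$ differs from it by $O(\norm{Z}{L^\infty})$. So for small $\delta$ the map $G$ is a gauge and $G^{-1}$ is controlled. Moreover $\Gamma_2^G=\Gamma_1+G^{-1}Z$.

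We replace the second medium by $(A_2^G,M_2^G)$, which is controlled and has the same Cauchy data. Thus (\ref{eq:main}) holds for the new pair, and from now on $\Gamma_1-\Gamma_2$ is negligible in every $C^m(\clo)$.

\paragraph{The potential.}
The term of (\ref{eq:main}) that contains $\gamma$ is now $O(T\norm{\gamma}{L^\infty})$ in $\dot H^{-2}$, which is $O(T^{-J})$. By (\ref{eq:PL}) we have $(\tau\theta+P_1)u=0$ in $\Omega$, so $\tau\theta R_\phi u=-R_\phi P_1u$. Therefore
\[ \tau^{-1}S_{2,\tau}(\tau w_\tau)=P_2'R_\phi u-R_\phi P_1u+O(T^{-J})\quad\text{in }\dot H^{-2}. \]
Insert the expansion of $u$, which is valid in $H^1(\Omega)$. Lemma \ref{le:extrapolation} applies to the functions $\tau w_\tau$, and by (\ref{eq:leibniz}) the leading term is
\begin{align*}
f_0&=\Big(\sum_je_jR_{\tn_j\phi}-R_{p_2}R_\phi-R_\phi R_{p_1}\Big)(\theta\Phi)=(\theta\cdot F)\Phi,\\
F^k&=\sum_je_je_k\tn_j\phi-(R_{p_2}R_\phi+R_\phi R_{p_1})(e_kI).
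\end{align*}
The vector $F$ does not depend on $\theta$ and is $O(1)$ in $\dot H^{-1}$. Let $w$ be given by Lemma \ref{le:extrapolation} and put $X_\theta=w\Phi^{-1}$. By (\ref{eq:frame}) and Lemma \ref{le:liouville}, there is $X\in\dot H^0$, whose values are quaternions with matrix coefficients, such that $\tn X-F=O(T^{-J/2})$ in $\dot H^{-2J-7}$.

Since $e_je_k=-2\delta_{jk}-e_ke_j$, this can be written as
\begin{equation}\label{eq:final}
\Lambda^k:=\partial_kX+2\partial_k\phi+e_kD\phi=\ell^k(X,\phi)+O(T^{-J/2}),\qquad k=1,2,3,
\end{equation}
where the $\ell^k$ are linear operators of order zero with controlled coefficients. This system is elliptic. Indeed, $D^2=-\Delta$ and $\sum_ke_k^2=-3$ give
\[ \sum_k\partial_k\Lambda^k=\Delta(X+\phi),\qquad D\sum_ke_k\Lambda^k=D^2(X-\phi)=-\Delta(X-\phi). \]
Hence $\mathcal S(X,\phi)=O(T^{-J/2})$ in $\dot H^{-2J-8}$, for an operator $\mathcal S$ of the type considered in Lemma \ref{le:carleman}. That lemma, with the fixed value $\tau=\tau_0$, yields $\norm{\phi}{-2J-6}\leq CT^{-J/2}$. It follows that
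\[ \norm{p_1-p_2}{L^2}^2\leq\norm{\phi}{-2J-6}\norm{p_1-p_2}{H^{2J+6}(\Omega)}\leq CT^{-J/2}. \]

So $p_1-p_2$ is negligible in every $C^m(\clo)$. By (\ref{eq:b}), the same is true of $M_1-M_2$, of $b_1-b_2$ and of $A_1-A_2=(\Gamma_1-\Gamma_2)-(b_1-b_2)$. In particular, $A_1-A_2$ and $M_1-M_2$ are $O(T^{-2\lambda})$ in $C^m(\clo)$. For given $m$ and $\lambda$, the argument uses finitely many values of $J$ and finitely many derivatives of the coefficients, and this determines $k$. Theorem \ref{th:stability} is proved.

If $\Cau_1=\Cau_2$, every $\delta>0$ is allowed. The gauge $G$ constructed above does not depend on $\delta$, so letting $\delta\to0$ gives $(A_1,M_1)=(A_2^G,M_2^G)$. The converse was noted in the introduction. This proves Theorem \ref{th:uniqueness}.

\paragraph{Proof of Corollary \ref{co:physical}.}
Apply Theorem \ref{th:stability} with $m=1$ and exponent $2\lambda$, and put $\eta=|\log\delta|^{-2\lambda}$. Then
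\begin{equation}\label{eq:cor}
\nabla G=GA_1-A_2G+O(\eta),\qquad M_1=G^{-1}M_2G+O(\eta).
\end{equation}
We integrate the first equation along segments that start on $\bou$, where $G=I$.

In case (iii), $A_j=i\omega v_jI$. Thus $G$ is within $O(\eta)$ of a scalar matrix, and $M_1-M_2=O(\eta)$. The field $\nabla\times\mathrm{tr}\,A$ is gauge invariant, so the $C^1$ estimate gives $\nabla\times(v_1-v_2)=O(\eta)$. Case (i) is the particular case $v_1=v_2=0$.

In case (ii), only the lower left entry of $A_j$ can be nonzero. The first equation in (\ref{eq:cor}) gives $G_{12}=O(\eta)$, and then $G_{11},G_{22}=1+O(\eta)$. The two diagonal entries of $M_j$ are equal, while those of $G^{-1}M_2G$ differ by $2i\omega\mu_2G_{21}+O(\eta)$. Hence $G_{21}=O(\eta)$, and so $G=I+O(\eta)$. Since $G$ is bounded in $C^2(\clo)$, interpolation gives $\nabla G=O(\eta^{1/2})$. By (\ref{eq:cor}), both $A_1-A_2$ and $M_1-M_2$ are $O(\eta^{1/2})$. \hspace{\stretch{1}}$\Box$

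\appendix
\section{Appendix}
Here we prove Lemmas \ref{le:carleman} and \ref{le:transport}, with attention to the uniformity of the constants.

\subsection{The Carleman estimate}
Let $\norm{v}{s,h}=\norm{(1-h^2\Delta)^{s/2}v}{L^2(\R^3)}$. We use the following estimate of Salo and Tzou \cite[Lemma 2.1]{ST}, also stated in \cite[Proposition 2.1]{KU}. Let $\alpha$ be a unit vector, $s\in\R$ and $\varphi=\alpha\cdot x+\frac h{2\epsilon}(\alpha\cdot x)^2$. For $0<h\ll\epsilon\ll1$ and smooth $v$ supported in a fixed ball,
\[ \frac h{\sqrt\epsilon}\norm{v}{s+2,h}\leq C\norm{e^{\varphi/h}h^2\Delta e^{-\varphi/h}v}{s,h}. \]
By rotation invariance the constants do not depend on $\alpha$.

Take $\alpha=-\mathrm{Re}\,\theta$, $h=1/\tau$ and $s=-m-2$, and apply the estimate to each component. If $h\leq\epsilon$, the lower order terms of $e^{\varphi/h}h^2\mathcal Se^{-\varphi/h}v$ are bounded in the norm $\norm{\cdot}{s,h}$ by $Ch\norm{v}{s+2,h}$, with $C$ independent of $\epsilon$. They are absorbed by fixing $\epsilon$ small. Multiplication by $e^{\pm(\alpha\cdot x)^2/2\epsilon}$, cut off near $\clo$, and by $e^{\pm i\,\mathrm{Im}\,\theta\cdot x/h}$ is bounded in these norms uniformly in $h$. Thus
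\[ \norm{w}{-m,h}\leq Ch\norm{e^{-\tau\theta\cdot x}\mathcal Se^{\tau\theta\cdot x}w}{-m-2,h},\qquad w\in C_c^\infty(\Omega). \]
Lemma \ref{le:carleman} follows by density from the inequalities $\norm{w}{-m}\leq\norm{w}{-m,h}$ and $\norm{f}{-m-2,h}\leq h^{-m-2}\norm{f}{-m-2}$.

\subsection{The transport equation}
Invertible solutions as in Lemma \ref{le:transport}(a) are constructed in \cite{E}, \cite{ER} and \cite{O}. We follow the usual route. Choose orthonormal coordinates $(z,s)\in\C\times\R$ in which $\theta\cdot\nabla=2\dbar_z$, and take $R$ with $\clo\subset\{|z|<R,\ |s|<R\}$. Let $a(z,s)$ be a controlled extension of $\frac12\theta\cdot\Gamma$ to $\R^3$. Let $\Pi$ denote convolution in $z$ with $1/(\pi z)$, which inverts $\dbar$ on compactly supported distributions.

Consider first a Lipschitz matrix function $\beta$ on the disc $|z|\leq5R$. On small discs, a Neumann series gives invertible solutions of $\dbar\Psi+\beta\Psi=0$, and they are $C^1$ by elliptic regularity. The transition matrices between them are holomorphic. Every holomorphic vector bundle over an open disc is trivial \cite[Section 30]{F}, so there is an invertible solution $\Psi$ on $|z|<5R$. Let $\chi(z)$ be a cutoff supported where $\Psi$ is defined. If $\beta'$ is uniformly close enough to $\beta$, the equation
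\begin{equation}\label{eq:neumann}
Y=-\Pi\big[\chi\Psi^{-1}(\beta'-\beta)\Psi(I+Y)\big]
\end{equation}
is solved by a Neumann series with ratio at most $1/4$ in $L^\infty$. Then $\Psi(I+Y)$ is an invertible solution for $\beta'$ on the set where $\chi=1$. By the Arzel\`a--Ascoli theorem, all $\beta$ in a ball of Lipschitz functions therefore have solutions on $|z|<3R$ with $\Psi$ and $\Psi^{-1}$ uniformly bounded. For $\beta=a(\cdot,s_0)$, interior regularity shows that these are controlled on $|z|\leq2R$.

Now use (\ref{eq:neumann}) with $\beta=a(\cdot,s_0)$, $\beta'=a(\cdot,s)$, and $\chi$ supported in $|z|<2R$ and equal to one on $|z|\leq R$. The ratio is at most $1/4$ for $|s-s_0|\leq\sigma$, where $\sigma>0$ is an a priori constant. Since $\Pi$ commutes with derivatives, the derivatives of order $m$ of the $n$-th term of the series are $O(n^m4^{-n})$. So we have controlled solutions, with controlled inverses, on every slab $|z|\leq R$, $|s-s_0|\leq\sigma$.

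To join them, suppose that $\Phi$ has been defined for $s\leq s_0+\sigma$, and let $\Phi'$ be a solution for $s_0\leq s\leq s_0+2\sigma$. On the overlap, $\Xi=(\Phi')^{-1}\Phi$ is holomorphic in $z$. Choose a smooth map $\varrho:[s_0,s_0+2\sigma]\to[s_0,s_0+\sigma]$ with $\varrho(s)=s$ for $s\leq s_0+\sigma/2$. For $s\geq s_0$, redefine $\Phi(z,s)=\Phi'(z,s)\,\Xi(z,\varrho(s))$. This is a smooth invertible solution for $s\leq s_0+2\sigma$. After $O(R/\sigma)$ steps we obtain (a).

Parts (b) and (c) follow from $\theta\cdot\nabla_\Gamma=2\Phi\,\dbar\,\Phi^{-1}$. For (b), take $\frac12\Phi\,\Pi\tilde f$, where $\tilde f$ is a controlled compactly supported extension of $\Phi^{-1}f$. For (c), write $\Phi^{-1}X=\frac12\Pi(\Phi^{-1}\theta\cdot\nabla_\Gamma X)$. Near $\clo$ only a bounded part of the kernel of $\Pi$ is involved. That part is a finite measure on $\R^3$, and convolution with it is bounded on $H^{-m}(\R^3)$.

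\end{document}
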